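\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\RS}{\texttt{RingSearch}}
\newcommand{\RM}{\texttt{RingMatch}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Exp}[1]{\mathbf{E}\left[{#1}\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Pricing Parking by Distance to a Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender, Gilbert, Krishnan and Pruhs showed that online metrical search in a tree metric has an $O(\log^6\Delta\log^2 n)$-competitive posted-price algorithm. We give a short, self-contained proof of this theorem. The proof works in every metric space and yields the ratio $O(\log n)$, which is optimal up to a constant factor.
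\end{abstract}

\section{Introduction}

A city that wants to cut the distance driven in search of parking cannot tell drivers where to park. It can adjust the meters, as San Francisco's SFpark system does, and let the drivers choose. One would like to know how much is lost by having only this indirect control.

The usual model is \emph{online metrical matching}. There are $k$ servers (parking spots) in a metric space with distance $d$. We write $S$ for the set of points at which they are located, and $n=|S|$. Requests (cars) $r_1,\dots,r_m$, with $m\le k$, arrive one at a time at points of the space. Each must be matched on arrival to an available server, which then becomes unavailable. The cost is the total distance between the requests and their servers, and $\OPT$ is the least cost of any matching of all the requests. As usual for randomized algorithms, the request sequence is fixed before any random choices are made.

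A \emph{posted-price} algorithm puts a price on every available server before each request. It knows the history so far, but not where that request will arrive. The request then takes a server that minimizes distance plus price. Prices do not count toward the cost.

An instance of \emph{online metrical search} is a matching instance in which some optimal matching has at most one edge of positive cost. The algorithm is not told which request this edge belongs to. One can picture a single car that has to move whenever the spot it occupies is decommissioned, with all the other requests playing the role of decommissionings.

The main result of Bender, Gilbert, Krishnan and Pruhs~\cite{BGKP} is a randomized posted-price algorithm for matching in a tree metric that is $O(\log^6\Delta\log^2 n)$-competitive on search instances, where $\Delta$ is the aspect ratio of the tree. Our purpose is to prove this simply.

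\subsection{Prior Related Work}

Without the restriction to prices, the best deterministic competitive ratio for matching in general metrics is $2k-1$~\cite{KP,KMV}. Randomized embeddings into hierarchically separated trees (HSTs) give $O(\log^3 k)$~\cite{MNP} and $O(\log^2 k)$~\cite{BBGN}.

Cohen, Eden, Fiat and Je\.z~\cite{CEFJ15} introduced posted prices for this problem, and obtained the ratio $O(\log\Delta)$ on a line. Arndt, Ascher and Pruhs~\cite{AAP} later obtained $O(\log k)$ on a line, and Bender, Gilbert and Pruhs~\cite{BGP} obtained a poly-log ratio on spiders. These results cover all matching instances, but not all trees.

For search in arbitrary trees, the only earlier proof we know of is the one in~\cite{BGKP}. It first shows that the algorithms that can be priced are exactly those with a certain monotonicity property. It then builds a monotone algorithm from multiplicative weights, runs a copy of it on each piece of a random recursive decomposition called a grove, and solves a pair of recurrences over the levels of the grove.

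\subsection{Our Contribution}

We give a posted-price algorithm \RM\ for matching in any metric space. Its expected cost on a search instance is at most $(8H_n+2)\OPT$, where $H_n=1+\frac12+\dots+\frac1n$. Since $n$ is at most both the number of servers and the number of vertices, this implies the bound of~\cite{BGKP}. The proof uses no outside results, and needs no monotonicity characterization, experts algorithm or embedding.

The idea is to separate the choice of a destination from the job of getting the car there. In Section~\ref{sec:price} we price each server at slightly less than its distance to a \emph{target}. A request that finds a server where it arrives then stays put, and a displaced car heads straight for the target, though it may stop on the way. So the car travels no farther than the target does, apart from their initial separation. The target itself may jump anywhere, and thus in Section~\ref{sec:search} we can move it by a naive rule: stay at a random surviving spot in the innermost ring around the car's starting point. Section~\ref{sec:match} combines the two parts.

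The ingredients have precedents. Doubling the search radius is the classic cow path strategy~\cite{BCR}, and is also standard for chasing nested sets~\cite{BKLLS}. The harmonic bound for moving to a random survivor goes back to~\cite{BLS}, and is used for matching in~\cite{MNP}. We therefore regard Lemma~\ref{lem:search} as folklore. Lazily trailing a simulated algorithm is used to price the $k$-server problem in~\cite{CEFJ15,CEFJ19}, and~\cite{AAP} stops a request at the first available server in the direction of a simulated move. Waiting for the first displaced request and treating it as the car is taken from~\cite{BGKP}. What we add is the observation that on search instances a single price formula implements lazy trailing in every metric, and that nothing more is needed. Like~\cite{BGKP}, we prove no competitive ratio for general matching instances.

\section{Pricing Toward a Target}
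\label{sec:price}

For $x,y,z\in S$, call $d(x,y)+d(y,z)-d(x,z)\ge 0$ the \emph{detour} of the triple. As $S$ is finite, we can fix $\epsilon\in(0,1)$ such that every triple with a positive detour has a detour greater than $\epsilon\, d(y,z)$. (In a tree of diameter $D$ with edge lengths at least $1$, a positive detour is at least $2$, so $\epsilon=1/(D+2)$ will do.)

\begin{definition}
Let $z$ be a point with an available server. To \emph{price toward $z$} is to give each available server the price $(1-\epsilon)\,d(y,z)$, where $y$ is the location of that server.
\end{definition}

\begin{lemma}\label{lem:price}
Suppose that we price toward $z$, and that a request at $x\in S$ chooses a server at $y$.
\begin{enumerate}
\item[(a)] If a server was available at $x$, then $y=x$.
\item[(b)] In every case, $d(x,y)+d(y,z)=d(x,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the request likes $y$ at least as much as $x$, so
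\[
d(x,y)\le(1-\epsilon)\bigl(d(x,z)-d(y,z)\bigr)\le(1-\epsilon)\,d(x,y),
\]
which forces $y=x$. For (b), the request likes $y$ at least as much as $z$, where the price is $0$. So $d(x,y)+(1-\epsilon)d(y,z)\le d(x,z)$. The detour is thus at most $\epsilon\,d(y,z)$, and by the choice of $\epsilon$ it is zero.
\end{proof}

\section{The Algorithm \RS}
\label{sec:search}

This section concerns only the movement of the target, and prices play no role in it.

\subsection{Algorithm Description}

\begin{definition}
Given a point $\rho$, the \emph{rings} around $\rho$ are the sets
\[
R_i=\{x\in S: 2^{i-1}<d(\rho,x)\le 2^i\},\qquad i\in\mathbb{Z}.
\]
The \emph{ring order} lists $S\setminus\{\rho\}$ ring by ring from the inside out, with the points of each ring in uniformly random order.
\end{definition}

\noindent
{\bf Algorithm \RS:} Draw the ring order once. When presented with a nonempty set $S_t\subseteq S\setminus\{\rho\}$, place the target at the point $z_t$ of $S_t$ that is first in this order.

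\subsection{Cost Analysis}

\begin{lemma}\label{lem:search}
Let $S_\tau\supseteq S_{\tau+1}\supseteq\dots\supseteq S_m$ be subsets of $S\setminus\{\rho\}$ that do not depend on the ring order, and let $s^*\in S_m$. Then the distance
$L=d(\rho,z_\tau)+\sum_{t=\tau+1}^m d(z_{t-1},z_t)$
covered by the target satisfies $\Exp{L}\le 8H_n\,d(\rho,s^*)$.
\end{lemma}

\begin{proof}
Let $Z=\{z_\tau,\dots,z_m\}$. Because the sets shrink, the target never returns to a point that it has left. Routing each of its moves through $\rho$ therefore gives $L\le 2\sum_{z\in Z}d(\rho,z)$.

Fix a ring $R_i$. Name its points $x_1,x_2,\dots$ in nonincreasing order of the number of sets $S_t$ that contain them, breaking ties in a fixed way. Any $S_t$ that contains $x_j$ also contains $x_1,\dots,x_{j-1}$. So $x_j\in Z$ only if $x_j$ is the first of $x_1,\dots,x_j$ in the ring order, an event of probability $1/j$. Hence $\Exp{|Z\cap R_i|}\le H_n$.

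Let $R_h$ be the ring containing $s^*$. Since $s^*$ is in every $S_t$, the target never enters a ring beyond $R_h$. Thus
\[
\Exp{L}\le 2\sum_{i\le h}2^iH_n=4\cdot 2^hH_n\le 8H_n\,d(\rho,s^*).\qedhere
\]
\end{proof}

\section{The \RM\ Algorithm}
\label{sec:match}

\subsection{\RM\ Description}

The algorithm has two phases, and is defined on every matching instance.
\begin{enumerate}
\item {\bf Waiting phase.} Post the price $0$ on every server. The phase ends after serving the first request $r_\tau$ that arrives at a point with no available server. Call this point $\rho$, and draw the ring order around $\rho$.
\item {\bf Steering phase.} Before each later request, price toward the first point in the ring order that has an available server.
\end{enumerate}

\subsection{\RM\ Analysis}

Fix a search instance. Each request before $r_\tau$ takes a server at its own location. So if the waiting phase never ends then the cost is $0$, and we assume from now on that it does end. Note that $\tau$ and $\rho$ are determined by the instance.

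All servers at $\rho$, if there are any, were taken by requests at $\rho$ before $r_\tau$ arrived, so $\rho$ receives more requests than it has servers. In an optimal matching with at most one positive edge, some request at $\rho$ must therefore have that edge. Requests at the same point are interchangeable, so we may take it to be $r_\tau$. Let $s^*$ be the location of its server. Then $\OPT=d(\rho,s^*)$, and the optimal matching gives every other request a server at its own location.

\begin{definition}
For $\tau\le t\le m$, let $S_t$ be the multiset of server locations with one copy of $r_i$ removed for each $i\le t$ other than $i=\tau$. Let $z_t$ be the first point of $S_t$ in the ring order.
\end{definition}

These are the spots still in commission at time $t$. The optimal matching shows that every removal is possible and that $s^*\in S_m$. Moreover $S_\tau$ is exactly the multiset of servers available when $r_\tau$ arrives, so $\rho\notin S_\tau$. The $S_t$ depend only on the instance, so Lemma~\ref{lem:search} applies to their underlying sets.

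We now show that the requests act as a single car trailing $z_t$. We write $S_t-x$ for $S_t$ with one copy of $x$ removed, and $c_\tau$ for the location of the server that $r_\tau$ takes.

\begin{lemma}\label{lem:car}
There are points $c_t\in S_t$ such that, for each $t\ge\tau$, the servers available after $r_t$ is served form the multiset $S_t-c_t$. Furthermore, for $t>\tau$ the cost of serving $r_t$ is
\[
d(c_{t-1},c_t)=d(c_{t-1},z_t)-d(c_t,z_t).
\]
\end{lemma}

\begin{proof}
The claim holds for $t=\tau$, and we proceed by induction. Let $t>\tau$. Then $r_t\in S_{t-1}$ and $S_t=S_{t-1}-r_t$, and the servers available when $r_t$ arrives are $S_{t-1}-c_{t-1}$.

In the first case, a server is available at $r_t$. By Lemma~\ref{lem:price}(a) the request takes such a server at no cost, and the claim holds with $c_t=c_{t-1}$.

In the second case, no server is available at $r_t$. Then $r_t$ is in $S_{t-1}$ but not in $S_{t-1}-c_{t-1}$, so $r_t=c_{t-1}$. The servers available to $r_t$ are thus exactly $S_t$, which means that the algorithm has priced toward $z_t$. Let $c_t$ be the location of the server that $r_t$ takes. The available servers become $S_t-c_t$, and the equation is Lemma~\ref{lem:price}(b).
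\end{proof}

\begin{theorem}\label{thm:main}
In every metric space, and however the requests break ties, the posted-price algorithm \RM\ is $(8H_n+2)$-competitive for online metrical search instances.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:car} and the triangle inequality, the cost of serving $r_t$ for $t>\tau$ is at most
\[
d(z_{t-1},z_t)+d(c_{t-1},z_{t-1})-d(c_t,z_t).
\]
Summing over $t$ and adding the cost $d(\rho,c_\tau)$ of $r_\tau$, we get
\begin{align*}
\text{total cost}
&\le d(\rho,c_\tau)+d(c_\tau,z_\tau)+\sum_{t=\tau+1}^m d(z_{t-1},z_t) &&\text{by telescoping}\\
&\le 2\,d(\rho,c_\tau)+L &&\text{by the triangle inequality}\\
&\le 2\,\OPT+L &&\text{as $r_\tau$ saw zero prices and could have chosen $s^*$.}
\end{align*}
Finally, $\Exp{L}\le 8H_n\OPT$ by Lemma~\ref{lem:search}.
\end{proof}

\subsection{Monotonicity and Optimality}

The proof is now complete, and we close with two remarks that it does not depend on. First, the algorithm of~\cite{BGKP} is presented as a \emph{monotone} algorithm: moving a request along the tree toward a server cannot make that server less likely to be chosen. If ties are broken by a fixed order on the servers, then \RM\ is monotone as well. Indeed, let $v$ lie on the path from $u$ to a server $s$. Moving the request from $u$ to $v$ lowers the distance plus price of $s$ by $d(u,v)$, and that of any other server by at most $d(u,v)$. So if $s$ is chosen from $u$, it is chosen from $v$.

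Second, the standard lower bound for a star (see~\cite{MNP}) shows that Theorem~\ref{thm:main} is tight up to a constant factor, even in trees and even without the restriction to prices.

\begin{observation}
On a star with $n$ unit edges and one server at each leaf, no randomized online algorithm is better than $(2H_n-1)$-competitive for online metrical search instances.
\end{observation}

\begin{proof}
Request the center, and then $n-1$ distinct leaves in uniformly random order. This is a search instance with $\OPT=1$. After $j$ leaves have been requested, the algorithm has used $j+1$ servers, so at least one of the $n-j$ unrequested leaves has lost its server. The next request thus costs $2$ with probability at least $1/(n-j)$. The expected total cost is at least $1+\sum_{j=0}^{n-2}2/(n-j)=2H_n-1$, so some fixed request sequence has at least this expected cost.
\end{proof}

\end{document}
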